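# Stable flowers, targets and solitons of ultrasound in viscous fluids

Claude

*Autonomous unpublished manuscript*

We prove that the three-field model of an acoustic resonator filled with a viscous fluid has stable target patterns, flower patterns and two-dimensional cavity solitons, for any value of the thermal diffusion. A circular resonator of any radius supports stable flowers with any prescribed number of petals. In an unbounded resonator with large detuning Δ, a pair of solitons exists above a drive of order Δ/ln Δ. One of them is stable until the cavity lifetime reaches an explicit threshold of oscillatory instability.

Driven dissipative media of very different kinds organize themselves into similar spatial structures [1]. Sánchez-Morcillo *et al.* [2] added ultrasound to these media by observing targets, flowers and localized structures in a resonator filled with glycerine. The supporting theory consists of a linear analysis of the uniform state, simulations, and a Swift–Hohenberg reduction [3]. That reduction holds near nascent bistability and near one value of the diffusion coefficient, D = √3/2.

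More is known for the optical Kerr cavity [4]. Its bifurcations have been studied rigorously on an interval and for radial modes of a disc [5]. Its one-dimensional solitons, continued from those of the nonlinear Schrödinger equation [6], have been proved stable [7]. In two dimensions, computations find stable Kerr solitons only in a narrow parameter range [8]. Patterns on a disc have also been computed for the Swift–Hohenberg equation [9]. Here we prove existence and nonlinear stability of all three acoustic structures in the unreduced two-dimensional model. The solitons are stabilized by thermal self-locking, an effect known for fixed cavity modes [10], which here acts on a mode trapped by its own heat. Thermal self-trapping has also been discussed for polaritons [11].

The pressure amplitude P and the homogeneous and grating components H, G of the temperature obey [2,3]

$$
\begin{aligned}
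\tau_p\partial_\tau P&=-(1+i\Delta)P+P_{in}+i\nabla^2P+i(H+G)P,\\
\partial_\tau H&=-H+D\nabla^2H+2|P|^2,\\
\partial_\tau G&=-\tau_g^{-1}G+D\nabla^2G+|P|^2 .
\end{aligned}\tag{1}
$$

The controls are the detuning Δ and the uniform drive $P_{in}$. The constants $D,\tau_g,\tau_p$ are positive, with typical values $1,10^{-2},10^{-6}$ [2].

We call a steady state *stable* if every solution starting close to it in the Sobolev norm $H^2$ converges exponentially to a rotated or translated copy of it. No symmetry is imposed on perturbations. Unmarked norms and scalar products are those of $L^2$. The letters c, C denote positive constants independent of the large parameter in question.

One observation connects spectra with dynamics. In the linearization of Eqs. (1) at a bounded steady state, with $\mathrm{Re}\,\lambda\ge0$, the pressure block has a bounded resolvent, the heat blocks have resolvents $O(1/|\lambda|)$, and the couplings are bounded. The full resolvent is therefore bounded for large $|\lambda|$ in this half-plane. Suppose the only spectrum there is an isolated eigenvalue at zero. The Gearhart–Prüss theorem then gives exponential decay on the complementary invariant subspace, in $L^2$ and hence in the domain $H^2$. The nonlinearity is smooth on $H^2$, so two standard results apply. If zero is semisimple and its eigenvectors are generated by translations, the state is stable [12]. At a bifurcation, stability is decided on the centre manifold [13].

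The uniform states have intensity $X=|P|^2$ given by

$$P_{in}^2=X\,[1+(\Delta-aX)^2],\qquad a=2+\tau_g .\tag{2}$$

Consider a perturbation on which $-\nabla^2=q$, and put $s=q+\Delta-aX$. Its growth rates with $\mathrm{Re}\,\lambda\ge0$ are the roots of

$$(1+\tau_p\lambda)^2+s^2=2sX\Big[\frac{2}{\lambda+1+Dq}+\frac1{\lambda+\tau_g^{-1}+Dq}\Big].\tag{3}$$

Let K(q) be the bracket at λ = 0, and define

$$\ell(q)=\frac1{XK(q)}-\chi(s),\qquad \chi(s)=\frac{2s}{1+s^2}.$$

For $s\ge0$, the imaginary part of Eq. (3) excludes nonreal roots. For real λ ≥ 0 the left side increases and the right side does not. There is thus no root if ℓ > 0, a simple zero root if ℓ = 0, and a positive root if ℓ < 0.

We begin with extended patterns. The resonator is a disc of radius R, with polar coordinates $(r,\varphi)$. Its side wall is rigid and insulating, so all fields satisfy Neumann conditions.

**Theorem 1.** *Fix any $R,D,\tau_g,\tau_p>0$ with $\tau_pD<3/4$, and any integer $m\ge0$. For every sufficiently large k with $J_m'(kR)=0$ there is a critical point*

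$$\Delta=(aD/3-1)k^2+O(1),\qquad P_{in}=\sqrt{D/3}\;k^3\,[1+O(k^{-2})],\tag{4}$$

*bordering an open set of $(\Delta,P_{in})$ in which Eqs. (1) have a stable steady state with*

$$|P|^2=X\,[1+\alpha J_m(kr)\cos m\varphi+O(\alpha^2)],$$

*where α is small and nonzero. This is a target for m = 0 and a flower with m petals for m ≥ 1. If $D<3/(2+\tau_g)$, it lies in the monostable regime and grows continuously out of the uniform state as the drive is raised.*

To prove this, put $\kappa=k^2$. We choose the critical point so that $\ell(\kappa)=\ell'(\kappa)=0$. With $s_0$ the value of s at $q=\kappa$, these conditions read

$$\frac{1-s_0^2}{s_0(1+s_0^2)}=-\frac{K'(\kappa)}{K(\kappa)},\qquad X=\frac1{\chi(s_0)K(\kappa)} .$$

Since $0<-K'/K<1/\kappa$, there is a solution with $0<1-s_0<1/\kappa$. Then $X=D\kappa/3+O(1)$ and $\Delta=aX+s_0-\kappa$, which gives Eq. (4).

For $q\le\kappa/2$ we have s < 0, so ℓ > 0. For $q\ge\kappa/2$ we claim

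$$\ell(q)=\chi(s_0)\frac{K(\kappa)}{K(q)}-\chi(s)\ \ge\ c\min\{1,(q-\kappa)^2\}.\tag{5}$$

For $|q-\kappa|\le1/2$ this holds because $\chi''<0$ on $(0,\sqrt3)$, while the second derivative of the first term tends to zero. For $1/2\le|q-\kappa|\le10$, the first term tends to 1 and $\chi\le1-c$. Elsewhere $\chi\le2/9$, and the first term is at least $\chi(s_0)/2$ because K decreases and qK increases.

Modes with s < 0 have no real root λ ≥ 0, but they could oscillate. For a nonreal root, the real part of Eq. (3) gives $\tau_p|\mathrm{Im}\,\lambda|>|s|$. The imaginary part then gives

$$\tau_p^2D^2q^2+s^2\le3\tau_pX|s| .$$

With $d=\tau_pD$ and $x=|s|/\kappa\in[0,1]$, this becomes $d^2(1-x)^2+x^2-dx\le O(1/\kappa)$. The quadratic on the left has discriminant $d^2(4d-3)<0$, so this is impossible for large κ.

Hence only the modes with $q=\kappa$ are critical. Derivatives of Bessel functions of distinct nonnegative integer orders have no common positive zero [14]. The critical modes are therefore spanned by the rotations of $\psi\propto J_m(kr)\cos m\varphi$, which we normalize by $\|\psi\|=1$.

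It remains to find the direction of the bifurcation. Write $P=P_0(1+w)$ and $H+G=aX+v$, where $P_0$ is the uniform field. Regard functions of q as functions of $-\nabla^2$, and set $g=(s-i)^{-1}$, $g_0=(s_0-i)^{-1}$. The steady equations are

$$w=g[v(1+w)],\qquad v=XK[\,2\,\mathrm{Re}\,w+|w|^2\,].$$

Let m ≥ 1. We insert $w=gv+g(v\,gv)+g(v\,g(v\,gv))+\dots$ and $v=\alpha\psi+\alpha^2v_2+\dots$, with α rescaled by a constant. At second order,

$$\ell v_2=[2\,\mathrm{Re}(g_0g)+|g_0|^2]\psi^2 .$$

Projecting the third order on ψ gives the bifurcation equation $\ell(\kappa)=\mathcal C\alpha^2+o(\alpha^2)$, where $\mathcal C=\langle\psi^2,\Phi\psi^2\rangle$ and

$$\Phi(q)=\frac{[4\,\mathrm{Re}\,g_0\,\mathrm{Re}\,g+2\,\mathrm{Re}(g_0^2)]\,[2\,\mathrm{Re}(g_0g)+|g_0|^2]}{\ell(q)}+4\,\mathrm{Re}\,g_0\,\mathrm{Re}(g_0g).\tag{6}$$

As a check, Kerr rolls have $K=a=X=s_0=1$, and Eq. (6) gives $(30\Delta-41)/[18(2-\Delta)^2]$. This changes sign at the classical value 41/30 [4].

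We show that $\mathcal C<0$ by expanding $\psi^2$ in Neumann modes. Only the angular orders 0 and 2m occur, and there are three ranges of q.

(i) For $q\le\kappa/2$, the quantities $\mathrm{Re}\,g$, $\mathrm{Re}(g_0^2)$ and $\mathrm{Re}(g_0g)$ are negative. The second bracket in Eq. (6) is $1/2+O(1/\kappa)$. Thus Φ < 0 throughout this range. At q = 0 the first bracket is at most $-c/\kappa$ and $\ell(0)=O(1/\kappa)$, so $\Phi(0)\le-c$. The constant mode has weight $1/\pi R^2$ in $\psi^2$. This range therefore contributes at most $-c/\pi R^2$.

(ii) For $q>\kappa/2$ and $|q-\kappa|\ge\kappa^{1/4}$, Eq. (5) gives $|\Phi|\le C\kappa^{-1/4}$. The Bessel bound $|\psi|\le C\min(k^{1/2},r^{-1/2})$ gives $\|\psi^2\|^2\le C\ln k$. This contribution tends to zero.

(iii) For $|q-\kappa|<\kappa^{1/4}$ we use McMahon's expansion. The large zeros j of $J_\mu'$ satisfy

$$j^2=\pi^2(n+\mu/2-3/4)^2-\mu^2-3/4+o(1),\qquad n\in\mathbb N .$$

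Each order $\mu\in\{0,2m\}$ thus has at most one normalized mode $\tilde\psi$ in this range, and for it $q-\kappa\to(m^2-\mu^2)/R^2\neq0$. By Eq. (5), Φ stays bounded there. The region $r<r_0$ contributes $O(r_0^{1/2})$ to $\langle\psi^2,\tilde\psi\rangle$. Outside it, the Bessel asymptotics give radial oscillations of frequencies close to k and 3k, whose integrals tend to zero. As $r_0$ is arbitrary, this contribution also tends to zero.

So $\mathcal C<0$ for large k. By rotation and reflection symmetry, the centre-manifold equation has the form $\dot z=z\,\mathcal G(|z|^2)$ with $\mathcal G$ real. The value $\mathcal G(0)$ is a positive multiple of $-\ell(\kappa)$, so $\mathcal C<0$ means $\mathcal G'(0)<0$. A stable circle of flowers therefore exists at all nearby parameters with $\ell(\kappa)<0$.

For m = 0 and $\int\psi^3\ne0$, the bifurcation is transcritical, and the new branch is again stable where $\ell(\kappa)<0$. If $\int\psi^3=0$, the calculation above applies with no contribution from range (iii).

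Equation (2) is locally invertible in X because $\Delta-aX<0$, so these parameters form an open set of $(\Delta,P_{in})$. If $D<3/a$, Eq. (4) gives Δ < 0, where the uniform state is unique. At fixed Δ we then have $\partial_X\ell(\kappa)=[a-3/D+o(1)]/\kappa<0$, so raising the drive enters the patterned region. This proves Theorem 1.

We turn to localized structures, on the whole plane. Their limiting shape is the Schrödinger–Newton ground state, the radial solution of

$$-\nabla^2U=WU,\qquad-\nabla^2W=U^2,\qquad U>0,\qquad\int U^2=1 .$$

It exists, is unique, and U decays faster than any exponential [15,16]. Let $I_1=\int U$ and $I_4=\int U^4$. Define a width ε by $2\pi\varepsilon^2\Delta=\ln(1/\varepsilon)$, and put

$$P_*=\frac{\sqrt{D/3}}{I_1\varepsilon^2}\sim\frac{4\pi\sqrt{D/3}}{I_1}\frac{\Delta}{\ln\Delta},\qquad \gamma=\frac{P_{in}}{P_*},\qquad \theta=\frac{\tau_pD}{\varepsilon^4},\qquad \theta_c=\frac{\gamma^2}{I_4\sqrt{\gamma^2-1}} .$$

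**Theorem 2.** *Fix any $D,\tau_g>0$ and $\gamma>1$, and numbers $0<\theta_1<\theta_c<\theta_2<\theta_3$. For all sufficiently large Δ, Eqs. (1) have two radial steady states $S_\pm$. They approach the lower uniform state exponentially at infinity, and*

$$|P(x)|=\sqrt{D/3}\;\varepsilon^{-2}\,[U(x/\varepsilon)+o(1)]$$

*uniformly in x. The state $S_-$ is stable for $0<\theta\le\theta_1$. For $\theta_2\le\theta\le\theta_3$ it has a pair of nonreal unstable eigenvalues. The state $S_+$ has an unstable eigenvalue for $0<\theta\le\theta_3$.*

The proof starts from an inequality for U. Let $L_0=-\nabla^2-W$, which has compact resolvent and ground state U, and let $Q_0$ project orthogonally to U. We claim

$$\mathfrak m(v):=2\langle Uv,L_0^{-1}Q_0Uv\rangle\le(1-c)\|\nabla v\|^2\quad\text{if }\nabla v\perp\nabla\partial_1W,\ \nabla\partial_2W.\tag{7}$$

This is a fixed-mass form of the nondegeneracy proved in [16]. The treatment of angular orders follows the Perron–Frobenius method of [17].

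The form $\mathfrak m$ ignores constants and is compact relative to $\|\nabla v\|^2$. It suffices to find the largest value ν of $\mathfrak m(v)/\|\nabla v\|^2$ in each angular order. In order one, $L_0^{-1}$ has a positive radial kernel. The top eigenfunction is therefore simple, and it is the only one whose radial profile has one sign. Differentiation gives $L_0\partial_1U=U\partial_1W$ and $-\nabla^2\partial_1W=2U\partial_1U$, and $W'<0$. So this eigenfunction is $\partial_1W$, and ν = 1. In higher orders the same radial profile has a larger gradient and a smaller $\mathfrak m$, so ν < 1.

For radial v, write $L_0^{-1}Q_0Uv=Ug$ and $N(r)=\int_{|y|<r}U^2$. Then $\mathfrak m(v)=2\int U^2g'^2$, and one integration gives

$$2\pi rU^2g'(r)=\int_0^\infty N(\min(r,r'))\,[1-N(\max(r,r'))]\,v'(r')\,dr' .$$

The kernel is positive, so a maximizer can be chosen with $v'\le0$. It solves $-\nu\nabla^2v=2UL_0^{-1}Q_0Uv$. The right side has zero integral, so v′ decays exponentially. We test this equation with $\Sigma=2W+rW'$. Dilation invariance gives $L_0^{-1}Q_0U\Sigma=U+rU'$, and $\Sigma'=2W'-rU^2$. The result is

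$$\nu\int|v'|\,(rU^2+2|W'|)=\int|v'|\,rU^2 .$$

Hence ν < 1, which proves Eq. (7).

Now rescale by $x=\varepsilon y$, $t=D\tau/\varepsilon^2$, $P=\sqrt{D/3}\,\varepsilon^{-2}u$ and $(H,G)=\varepsilon^{-2}(V_1,V_2)$. With $V=V_1+V_2$, $\Lambda=\varepsilon^2\Delta$ and $f=\gamma/I_1$, Eqs. (1) become

$$
\begin{aligned}
\theta\varepsilon^4\partial_tu&=\varepsilon^2(f-u)-iLu,\qquad L=-\nabla^2+\Lambda-V,\\
\partial_tV_j&=(\nabla^2-\eta_j^2)V_j+w_j|u|^2 .
\end{aligned}\tag{8}
$$

Here $w_1=2/3$, $w_2=1/3$, $\eta_1^2=\varepsilon^2/D$ and $\eta_2^2=\varepsilon^2/(D\tau_g)$.

A steady state has $V=\Gamma*|u|^2$, where $\Gamma=\sum_jw_jK_0(\eta_j|y|)/2\pi$ and $K_0$ is the modified Bessel function. This kernel satisfies $\int\Gamma=O(\varepsilon^{-2})$ and $|\nabla\Gamma|\le1/(2\pi|y|)$. Moreover, $\Lambda-\Gamma$ increases with $|y|$ and tends to $(2\pi)^{-1}\ln|y|$ plus a constant as ε → 0.

We construct the states from three unknowns. The first is a continuous radial density n, close to $U^2$ in the norm $\sup e^{|y|}|n|$. The second is a number δ close to $\delta_\pm=\pm\sqrt{\gamma^2-1}$. The third is a continuous radial function b, with $|b|\le\varepsilon$ and a limit at infinity. Consider

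$$h=-\nabla^2+(\Lambda-\Gamma)*n-b .$$

Its potential converges locally uniformly, and equals $(\Lambda-\Gamma)\int n+O(1)$ for $|y|\ge1$. For small ε it therefore exceeds any given number outside a fixed disc. By Rellich compactness, h converges in the norm-resolvent sense to the operator with logarithmic potential, uniformly in n. So h has a lowest eigenvalue $e_0$ separated by a uniform gap. From now on ψ denotes its positive normalized eigenfunction, and Q projects orthogonally to ψ.

We need bounds on $\mathcal R(\zeta)=(h-e_0-\zeta)^{-1}Q$ for small ζ. Add a fixed compactly supported function $\omega\ge0$ that raises the potential of $h-e_0$ above 10. The kernel of $\mathcal R_+=(h-e_0+\omega-\zeta)^{-1}$ is then dominated by that of $(9-\nabla^2)^{-1}$. We have the identities

$$\psi=\mathcal R_+(0)\,\omega\psi,\qquad \mathcal R=\mathcal R_+Q+\mathcal R_+\omega Q\mathcal R_++\mathcal R_+\omega\mathcal R\,\omega\mathcal R_+ .$$

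They show that $\psi\le Ce^{-3|y|}$. They also show that $\mathcal R$ is uniformly bounded on $L^1$, on $L^\infty$, and on $L^2$ with weights $e^{\pm|y|}$.

If $L=h-e_0+\varepsilon^2\delta$, the steady pressure equation has the exact solution

$$u=A\psi+\varepsilon^2\rho,\qquad A=\frac{f\int\psi}{1+i\delta},\qquad\rho=-i\,\mathcal R\big(\varepsilon^2(i-\delta)\big)f .\tag{9}$$

This is a steady state of Eqs. (8), with $V=\Gamma*n+b$, provided that

$$b=\varepsilon^4\,\Gamma*|\rho|^2,\qquad n=|A|^2\psi^2+2\varepsilon^2\psi\,\mathrm{Re}(\bar A\rho),\qquad\int n=1+\frac{e_0-\varepsilon^2\delta}{\Lambda}.\tag{10}$$

The bounds on $\mathcal R$ make ρ bounded and Lipschitz in b in the supremum norm. The first equation is thus a contraction with constant $O(\varepsilon^2)$, and it determines $b=O(\varepsilon^2)$.

The other two equations have the form identity minus a compact map of $(n,\delta)$. Since Λ → ∞, they converge uniformly to

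$$n=\frac{f^2(\int\psi)^2}{1+\delta^2}\,\psi^2,\qquad\int n=1,$$

with ψ the ground state of $-\nabla^2+(2\pi)^{-1}\ln|\cdot|*n$. This limiting system is smooth in $(n,\delta)$ and has the solutions $(U^2,\delta_\pm)$.

Both solutions are nondegenerate. Let $(\dot n,\dot\delta)$ lie in the kernel of the linearization, and put $v=-(2\pi)^{-1}\ln|\cdot|*\dot n$. The condition $\int\dot n=0$ gives $\nabla v\in L^2$ and forces the prefactor of $\psi^2$ to be stationary. Hence $-\nabla^2v=2UL_0^{-1}Q_0Uv$. By Eq. (7), v is constant, so $\dot n=0$. Then $\dot\delta=0$ because $\delta_\pm\ne0$.

Each solution therefore has Leray–Schauder index ±1 and persists for small ε. This gives $S_\pm$, with $\psi\to U$, $|A|\to1$ and $\delta\to\delta_\pm$. Their background intensity is $X=O(\Lambda^{-2})$, so it lies on the lower branch and has $\ell(q)>0$ for all $q\ge0$. The background is thus a hyperbolic rest point of the radial equations at infinity, and it is approached exponentially.

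We next locate the spectrum in $\mathrm{Re}\,\lambda\ge0$, for $\theta\le\theta_3$ and perturbations proportional to $e^{\lambda t}$. Eliminating everything except the perturbation v of V gives the equivalent problem

$$
\begin{aligned}
T(\lambda)v&:=[F(\lambda-\nabla^2)-M(\lambda)]v=0,\\
M(\lambda)&=\bar u\,(L-i\varepsilon^2\xi)^{-1}u+u\,(L+i\varepsilon^2\xi)^{-1}\bar u,\qquad\xi=1+\theta\varepsilon^2\lambda,\\
F(q)&=\Big[\sum_j\frac{w_j}{q+\eta_j^2}\Big]^{-1}=F(0)+q+\frac{\beta q}{q+\eta^2}.
\end{aligned}
$$

Here F(0) and $\eta^2=w_1\eta_2^2+w_2\eta_1^2$ are positive multiples of $\varepsilon^2$, and $0\le\beta\le C\varepsilon^2$. It follows that

$$\mathrm{Re}\langle v,F(\lambda-\nabla^2)v\rangle\ge\|v\|_E^2:=\|\nabla v\|^2+F(0)\|v\|^2 .$$

We shall use the bounds

$$\|v\|\le C\varepsilon^{-1}\|v\|_E,\qquad\|e^{-|y|}v\|\le C\Lambda^{1/2}\|v\|_E .\tag{11}$$

For the second, estimate the Fourier modes below wavenumber one in $L^\infty$ by Cauchy–Schwarz, and the others in $L^2$.

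Since $\|M\|\le C\varepsilon^{-2}$, all spectrum in the half-plane has $|\lambda|\le C\varepsilon^{-2}$, where ξ is bounded. In this region we insert Eq. (9) and separate the ground state in each resolvent:

$$M=\frac{\sigma}{\varepsilon^2}|\psi^2\rangle\langle\psi^2|+|\psi^2\rangle\langle g_1|+|g_2\rangle\langle\psi^2|+M_0+\mathcal E,\qquad\sigma=\frac{2\delta|A|^2}{\delta^2+\xi^2}.\tag{12}$$

The functions $g_{1,2}$ are radial and bounded by $C\psi$, and $M_0=2|A|^2\psi\mathcal R(0)\psi$. The weighted bounds on $\mathcal R$ give

$$|\langle\tilde v,\mathcal Ev\rangle|\le C\varepsilon^2\|e^{-|y|}\tilde v\|\,\|e^{-|y|}v\|+C\varepsilon^4\|\tilde v\|\,\|v\|\le C\varepsilon^2\Lambda\|\tilde v\|_E\|v\|_E .\tag{13}$$

Every term of M containing ψ is compact, and the remainder has norm $O(\varepsilon^4)\ll F(0)$. So T is Fredholm of index zero, and only eigenvalues can occur.

The operator $M_0$ annihilates constants. The weighted Poincaré inequality and resolvent convergence then give $\langle v,M_0v\rangle=\mathfrak m(v)+o(1)\|\nabla v\|^2$. Hence $M_0$ also satisfies Eq. (7).

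Consider first $S_-$, and $|\lambda|\le C_1$ with $C_1$ any fixed constant. Then $\mathrm{Re}\,\sigma\le-c$. This is the self-locking: extra heat shifts the trapped mode away from resonance. By Eq. (11) and Young's inequality, the first term of Eq. (12) absorbs the next two, leaving

$$\mathrm{Re}\langle v,T(\lambda)v\rangle\ge(1-C\varepsilon^2\Lambda)\|v\|_E^2-\langle v,M_0v\rangle .$$

Together with Eq. (7), this excludes eigenvalues in every angular order except one.

Order one contains the translations, and we must rule out a drift instability. Take perturbations proportional to $\cos\varphi$; the case $\sin\varphi$ is identical. On these, $M=M_0+\mathcal E$. The form of T(0) is coercive on the hyperplane $Z=\{v:\nabla v\perp\nabla\partial_1W\}$. The translation mode $z\propto\partial_1V$ satisfies $T(0)z=0$, so it spans a complement of Z. We normalize it by $\|z\|_E=1$. Since M is uniformly bounded in this order, $\langle z,T(0)z\rangle=0$ implies $\|z\|\ge c$.

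T(0) is symmetric apart from $\mathcal E$, so Eq. (13) gives

$$|\langle z,T(0)v\rangle|\le C\varepsilon^2\Lambda\|v\|_E .\tag{14}$$

The Lax–Milgram lemma on Z now yields a left null vector $z^*$ with $\|z^*-z\|_E\le C\varepsilon^2\Lambda$. By Eq. (11), $\|z^*-z\|\to0$.

Write $T(\lambda)-T(0)=\lambda B$. Up to an operator of norm $O(\varepsilon^4)$, B is the Fourier multiplier

$$B_F=1+\frac{\beta\eta^2}{(q+\eta^2)(\lambda+q+\eta^2)},$$

which satisfies $|B_F|\le C$, $\mathrm{Re}\,B_F\ge1$ and $\mathrm{Re}(\lambda B_F)\ge0$. In particular $|\langle z^*,Bz\rangle|\ge\|z\|^2/2$. At λ = 0, this shows that the zero eigenvalue is semisimple.

Suppose $T(\lambda)v=0$ with λ ≠ 0, and write $v=\alpha z+v_\perp$ with $v_\perp\in Z$. Testing with $z^*$ gives $\langle z^*,Bv\rangle=0$. Hence

$$|\alpha|+\|v\|\le C\|v_\perp\|\le C\varepsilon^{-1}\|v_\perp\|_E .$$

Testing with v and using Eq. (14), we obtain

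$$0\ge c\|v_\perp\|_E^2-C\varepsilon^2\Lambda|\alpha|\,\|v_\perp\|_E-C\varepsilon^4\|v\|^2\ge(c-C\varepsilon\Lambda)\|v_\perp\|_E^2 .$$

Since εΛ → 0, we conclude that v = 0.

There remains the range $C_1\le|\lambda|\le C\varepsilon^{-2}$, which we treat for both states. By Eq. (12),

$$T=\lambda-\nabla^2-M_1-\varepsilon^{-2}\sigma|\psi^2\rangle\langle\psi^2|,$$

with $M_1$ uniformly bounded and analytic in λ. For large $C_1$ the operator $\lambda-\nabla^2-M_1$ is invertible, and the eigenvalues are the solutions of

$$1=\varepsilon^{-2}\sigma\,\langle\psi^2,(\lambda-\nabla^2-M_1)^{-1}\psi^2\rangle=\frac{\sigma\|\psi^2\|^2}{\varepsilon^2\lambda}\,[1+O(|\lambda|^{-1})].$$

This equation keeps $\mu=\varepsilon^2\lambda$ away from zero, so the error term is $O(\varepsilon^2)$. Every limit of such eigenvalues is therefore a root, with $\mathrm{Re}\,\mu\ge0$, of

$$\theta^2\mu^3+2\theta\mu^2+\gamma^2\mu-2\delta_\pm I_4=0 .\tag{15}$$

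Conversely, each root with $\mathrm{Re}\,\mu>0$ yields an eigenvalue, by Rouché's theorem.

For $\delta_+$, Eq. (15) has a positive root. For $\delta_-$, the Routh–Hurwitz criterion places all roots in the open left half-plane exactly when $0\le\theta<\theta_c$. For $\theta>\theta_c$, a nonreal pair lies in the right half-plane. Thus for $\theta\le\theta_1$ the only spectrum of $S_-$ with $\mathrm{Re}\,\lambda\ge0$ is the semisimple translation eigenvalue. The observation made after Eqs. (1) gives nonlinear stability, and Theorem 2 is proved. At $\theta=\theta_c$, the imaginary roots of Eq. (15) correspond to the angular frequency $\gamma/\tau_p$ in the time τ.

In conclusion, the three kinds of structure seen in the experiment of [2] occur as stable solutions of the full model, whatever the thermal diffusion. Theorem 1 covers the fluid parameters estimated there, at any aperture, and for them the flowers lie in the monostable regime. Theorem 2 gives the shape of the solitons, the drive above which the pair exists, and the asymptotically exact limit of their stability. Both results assume a uniform drive and are asymptotic, the first in the mode number and the second in the detuning. We have not estimated how large these must be or how wide the windows of Theorem 1 are, so the theorems make no claim about the measured detunings Δ = 1.6 and Δ = 2.

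___

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] V. J. Sánchez-Morcillo, J. Martínez-Mora, I. Pérez-Arjona, V. Espinosa, and P. Alonso, arXiv:1006.2236.

[3] I. Pérez-Arjona, V. J. Sánchez-Morcillo, and G. J. de Valcárcel, arXiv:nlin/0702009.

[4] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[5] T. Miyaji, I. Ohnishi, and Y. Tsutsumi, Physica D **239**, 2066 (2010); T. Miyaji and Y. Tsutsumi, Commun. Pure Appl. Anal. **17**, 1633 (2018).

[6] I. V. Barashenkov and Yu. S. Smirnov, Phys. Rev. E **54**, 5707 (1996).

[7] L. Bengel, arXiv:2312.08205; L. Bengel and B. de Rijk, arXiv:2502.03189.

[8] W. J. Firth *et al.*, J. Opt. Soc. Am. B **19**, 747 (2002).

[9] N. Verschueren, E. Knobloch, and H. Uecker, arXiv:2104.05852.

[10] T. Carmon, L. Yang, and K. J. Vahala, Opt. Express **12**, 4742 (2004).

[11] I. Yu. Chestnov *et al.*, arXiv:1803.07779.

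[12] T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, 2013), Chap. 4.

[13] J. Carr, *Applications of Centre Manifold Theory* (Springer, 1981), Chap. 6.

[14] M. Ashu, Bachelor thesis, Lund University (2013); B. Helffer and M. Persson Sundqvist, arXiv:1506.04033, Sec. 2.

[15] P. Choquard, J. Stubbe, and M. Vuffray, Differential Integral Equations **21**, 665 (2008).

[16] D. Bonheure, S. Cingolani, and J. Van Schaftingen, arXiv:1612.02194.

[17] E. Lenzmann, Anal. PDE **2**, 1 (2009).
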